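\documentclass[11pt,a4paper,reqno]{amsart}
\usepackage{amssymb,amsmath,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defs}[thm]{Definitions}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}

\newcommand{\R}{{\mathbb R}}
\newcommand{\C}{{\mathbb C}}
\newcommand{\K}{{\mathcal K}}
\newcommand{\Pp}{{\mathcal P}}
\newcommand{\Ee}{{\mathcal E}}
\newcommand{\Ff}{{\mathcal F}}
\newcommand{\Ss}{{\mathcal S}}
\newcommand{\Rr}{{\mathcal R}}
\newcommand{\rec}[1]{\vec{\mathcal C}(#1)}
\newcommand{\dg}{{\rm d}}
\newcommand{\Int}{\operatorname{Int}}
\newcommand{\cl}{\operatorname{Cl}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\fl}{\operatorname{fl}}
\newcommand{\veps}{\varepsilon}
\numberwithin{equation}{section}

\begin{document}
\title[Least degree of polynomial maps onto convex polyhedra]{The least degree of polynomial maps onto\\ unbounded convex polyhedra and their interiors}
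\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Fernando, Gamboa and Ueno proved that a convex polyhedron $\K\subset\R^n$ with $n$-dimensional recession cone is a polynomial image of $\R^n$, and they decided when the same holds for its interior. They asked how small the degree of such a map can be. We find the least degree for every such polyhedron, up to a factor that depends only on the dimension. If $\K$ has $m$ facets, \emph{the least degree of a polynomial map from $\R^n$ onto $\K$ has order $m$}. The interior obeys a different law: whenever it is a polynomial image of $\R^N$, \emph{the least degree has order $\fl(\K)^{1/(N-1)}$}, where $\fl(\K)$ is the number of flags of $\K$. We also obtain the sharp worst-case exponent of $m$ for domains of every dimension, and upper bounds that are polynomial in both $n$ and $m$.
\end{abstract}

\maketitle

\section{Introduction}\label{s1}

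The \emph{degree} of a polynomial map $f:\R^N\to\R^n$ is the largest degree of its components. The image of $f$ is a semialgebraic set, and the problem of recognizing the sets that arise in this way goes back to Gamboa, see \cite{fg1,fg2}. A representation $\Ss=f(\R^N)$ converts a question of optimization or positivity for a polynomial $g$ on $\Ss$ into the same question for $g\circ f$ on $\R^N$. Its cost is measured by
$$
\dg_N(\Ss):=\inf\{\deg(f):\ f:\R^N\to\R^n\text{ polynomial},\ f(\R^N)=\Ss\}.
$$

Let $n\geq2$. We call a convex polyhedron $\K\subsetneq\R^n$ \emph{wide} if its recession cone $\rec{\K}$ has dimension $n$. After the planar case had been treated in \cite{u}, Fernando, Gamboa and Ueno \cite[Thms. 1.1 and 1.2]{fgu} proved that $\dg_n(\K)$ and $\dg_{n+1}(\Int(\K))$ are finite if $\K$ is wide, and that $\dg_n(\Int(\K))$ is finite if in addition $\K$ has no bounded facets. None of these hypotheses can be dropped.

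In the introduction of \cite{fgu} the authors ask for estimates of the least degree, and for a comparison with the doubly exponential complexity of semialgebraic triangulations. Their map onto $\K$ is a composition with at least one factor for each proper face, and the degrees of some factors depend on the shape of $\K$. The resulting estimate is at least exponential in the number of facets, and it is not uniform among polyhedra of a given combinatorial type. Our main results replace the three finiteness statements by estimates of the right order for each individual polyhedron.

\begin{thm}\label{main1}
There exists a constant $C_n$, depending only on $n$, such that every wide convex polyhedron $\K\subset\R^n$ with $m$ facets satisfies
$$
1+\frac mn\leq\dg_n(\K)\leq C_nm.
$$
\end{thm}

The lower bound is attained by the orthant. A \emph{flag} of $\K$ is a maximal chain of non-empty faces, and we write $\fl(\K)$ for the number of flags.

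\begin{thm}\label{main2}
Let $\K\subset\R^n$ be a wide convex polyhedron. Assume either that $N>n$, or that $N=n$ and $\K$ has no bounded facets. Then
$$
C_N^{-1}\fl(\K)^{1/(N-1)}\leq\dg_N(\Int(\K))\leq C_N\fl(\K)^{1/(N-1)},
$$
where $C_N>0$ depends only on $N$.
\end{thm}

For instance, if $\K\subset\R^3$ is wide and has $m$ facets, all of them unbounded, then $\dg_3(\K)$ has order $m$ whereas $\dg_3(\Int(\K))$ has order $\sqrt m$.

Additional variables also lower the degree for $\K$ itself. Let $\nu_j(\K)$ be the number of faces of codimension $j$, and let $\varphi_j(\K)$ be the number of chains $\K\supset\Ff_1\supset\cdots\supset\Ff_j$ in which each term is a facet of the previous one. Recall that $\K$ is \emph{non-degenerate} if it has a vertex.

\begin{thm}\label{main3}
Let $\K\subset\R^n$ be a non-degenerate wide convex polyhedron and let $N\geq n$. Then
$$
\frac1n\max_{1\leq j\leq n}\nu_j(\K)^{1/(N-n+j)}\leq\dg_N(\K)\leq C_N\max_{1\leq j\leq n}\varphi_j(\K)^{1/(N-n+j)}.
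$$
\end{thm}

The two bounds have the same order if $N=n$, if $\K$ is simple (then $\varphi_j=j!\,\nu_j$), or if $n\leq4$ (by Euler's formula for the facets). We do not know whether they always do. This is a combinatorial problem, close to B\'ar\'any's question on flags and faces of polytopes, see \cite{fl}. It does not affect the worst case.

\begin{cor}\label{worst}
Fix $N\geq n$. The largest finite values of $\dg_N(\K)$ and $\dg_N(\Int(\K))$ among the non-degenerate wide convex polyhedra $\K\subset\R^n$ with $m$ facets have, as $m\to+\infty$, the orders shown in Table \ref{tab}.
\end{cor}

\begin{table}[ht]
$$
\renewcommand*{\arraystretch}{1.5}
\begin{array}{|c|c|c|}
\hline
&N=n&N>n\\ \hline
\dg_N(\K)&m&m^{\lfloor n/2\rfloor/(N-\lceil n/2\rceil)}\\ \hline
\dg_N(\Int(\K))&m^{\lfloor n/2\rfloor/(n-1)}\quad(n\geq3)&m^{\lfloor n/2\rfloor/(N-1)}\\ \hline
\end{array}
$$
\caption{Least degree in the worst case}\label{tab}
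\end{table}

Our constants $C_N$ are large and we do not estimate them. A variant of the construction shows that polynomial degree suffices even when the dimension grows.

\begin{thm}\label{main4}
Every wide convex polyhedron $\K\subset\R^n$ with $m$ facets satisfies $\dg_n(\K)\leq25nm^3$. Under the hypotheses of Theorem \ref{main2} we have $\dg_N(\Int(\K))\leq Cm^2$ for an absolute constant $C$.
\end{thm}

The upper bounds are obtained by interpolation instead of repeated composition, and they do not rely on the theorems of \cite{fgu}. To obtain $\K$ we prescribe maps onto pieces of its boundary along disjoint subvarieties of $\R^N$. To obtain $\Int(\K)$ we place simple models along $d^{N-1}$ parallel lines. The main difficulty is to keep the degree independent of the shape of $\K$, and it is solved in Lemma \ref{model}.

Several ingredients come from earlier work. The use of finitely many generic recession directions is taken from \cite[Prop. 2.7]{fgu}, and the models for the interior contain the map onto an open half-plane of \cite[Ex. 1.4 (iv)]{fg1}. Simplices were covered by a topological argument in \cite{fu}, where the domain is a closed ball. Lemma \ref{wach} uses the weights of Wachspress coordinates and toric patches \cite{w,k}. Concerning lower bounds, Jelonek's estimate \cite{j} for the degree of the non-properness set yields $m\leq\dg_n(\Int(\K))^{n-1}$. Theorem \ref{main2} replaces facets by flags and allows any $N$.

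\medskip
\noindent{\bf Structure of the article.} Section \ref{s2} contains a criterion for surjectivity and two elementary tools. In Section \ref{s3} we cover $\partial\K$ by rational maps of small degree. Theorems \ref{main1} and \ref{main3} are proved in Section \ref{s4}, and Theorem \ref{main2} and Corollary \ref{worst} in Section \ref{s5}. Each of these two sections contains one half of Theorem \ref{main4}. Two lemmas of analytic nature are left to an appendix.

\section{Preliminaries and basic tools}\label{s2}

\subsection{Basic notation}
We write $|\cdot|$ for the Euclidean norm, $\Int$ for the relative interior, $\cl$ for the closure and $\vec h$ for the linear part of an affine function $h$. A \emph{polytope} is a bounded convex polyhedron. In suitable coordinates each convex polyhedron is a product $\Pp\times\R^l$ with $\Pp$ non-degenerate. We use freely the basic theory of polyhedra \cite{z} and of semialgebraic sets, including semialgebraic choice \cite{bcr,vdd}.

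The constant implicit in $O_N(\cdot)$ depends only on $N$, and likewise for other subscripts. The letter $c$ denotes positive constants that may depend on all the data fixed so far, but neither on the variables nor on a parameter that is still to be chosen large. These constants affect the coefficients of our maps and never their degrees.

Suppose that $\rec{\K}$ contains the closed ball of center $\vec e$ and radius $r>0$. Then
\begin{equation}\label{push}
y_0\in\K,\quad|y-y_0|\leq r\lambda\quad\Longrightarrow\quad y+\lambda\vec e\in\K.
\end{equation}
If $y_0\in\Int(\K)$ or the inequality is strict, then $y+\lambda\vec e\in\Int(\K)$.

\subsection{A criterion to cover the interior}

\begin{defs}
A \emph{$k$-cell} is a non-empty connected semialgebraic set $\sigma\subset\R^n$ that is open in a $k$-dimensional affine subspace. We put $\partial\sigma:=\cl(\sigma)\setminus\sigma$. A \emph{chart} of $\sigma$ is a proper continuous map $U\to\sigma$ of non-zero Brouwer degree, where $U\subset\R^k$ is open. A map defined on a subset of $\R^k$ \emph{covers} $\sigma$ if its image contains $\cl(\sigma)$ and one of its restrictions is a chart of $\sigma$. A \emph{tiling} of $\partial\K$ is a finite family of $(n-1)$-cells, possibly overlapping, whose closures have union $\partial\K$.
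\end{defs}

\begin{lem}\label{crit}
Let $\K\subset\R^n$ be wide and fix a tiling of $\partial\K$. There exist $\vec e_0,\ldots,\vec e_n\in\Int(\rec{\K})$ and $M,\eta>0$ with the following property. Let $f:\R^N\to\R^n$ be continuous. Suppose that for each cell $\sigma$ and each $j$ there are a chart $\gamma:U\to\sigma$ and a continuous map
$$
\theta:\{(w,\tau):\ w\in U,\ 0<\tau\leq M|\gamma(w)|\}\to\R^N
$$
such that $|f(\theta(w,\tau))-\gamma(w)-\tau\vec e_j|\leq\eta\tau$. Then $\Int(\K)\subset f(\R^N)$.
\end{lem}
\begin{proof}
The set $X:=\{0\}\cup\bigcup_\sigma\partial\sigma$ has dimension $\leq n-2$, so $X_y:=\{\lambda(y-z):\lambda>0,\ z\in X\}$ has empty interior for each $y\in\R^n$. Describe the relation $\vec e\in X_y$ by sign conditions on finitely many polynomials $P_i(y,\vec e\,)$. Let $P_y$ be the product of those $P_i(y,\cdot)$ that are not identically zero, scaled so that its vector of coefficients has norm $1$. As $X_y$ has empty interior, $P_y$ vanishes on $X_y$.

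The closure $\mathcal N$ of $\{P_y:y\in\R^n\}$ is a compact semialgebraic set of non-zero polynomials, of dimension $\leq n$. The tuples $(P,\vec e_0,\ldots,\vec e_n)$ with $P\in\mathcal N$ and all $P(\vec e_j)=0$ form a set of dimension at most $n+(n+1)(n-1)<n(n+1)$. Hence we can choose $\vec e_0,\ldots,\vec e_n\in\Int(\rec{\K})$ so that no $P\in\mathcal N$ vanishes at all of them. By compactness there exists $\delta>0$ such that for each $y$ some $\vec e_j$ is at distance $\geq2\delta$ from $X_y$.

Let $y\in\Int(\K)$, choose such an index $j$ and write $y=p+\tau_0\vec e_j$ with $p\in\partial\K$ and $\tau_0>0$. For $z\in X$ we have
$$
|p-z|=\tau_0\,|\tau_0^{-1}(y-z)-\vec e_j|\geq2\delta\tau_0.
$$
Thus some cell $\sigma$ contains a closed $(n-1)$-ball $B$ of center $p$ and radius $\delta\tau_0$, and the points of $B$ have norm $\geq\delta\tau_0$. If $M:=2/\delta$, the open set $O:=\gamma^{-1}(\Int(B))\times{]\tau_0/2,2\tau_0[}$ has compact closure in the domain of $\theta$.

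No $\vec e_j$ is parallel to a facet of $\K$. Consequently $\Phi(w,\tau):=\gamma(w)+\tau\vec e_j$ has non-zero degree on $O$ at $y$, and $|\Phi-y|\geq c_0\tau_0$ on $\partial O$ for some $c_0>0$ that depends only on $\K$, $\delta$ and the vectors $\vec e_j$. If $\eta:=c_0/3$, the linear homotopy from $\Phi$ to $f\circ\theta$ avoids $y$ on $\partial O$, so $y\in f(\theta(O))$.
\end{proof}

\subsection{Interpolation on a grid}\label{grid}
Given $r,d\geq1$, let $A:=\{1,\ldots,d\}^r$ and $p(t):=\prod_{i=1}^d(t-i)$. For $a\in A$ let $L_a$ be the Lagrange polynomial, of degree $<d$ in each variable, with $L_a(a')=\delta_{aa'}$ for $a'\in A$. As $\sum_aL_a=1$, we have $\sum_aL_a^2\geq d^{-r}$. Define
$$
H_a:=3L_a^2-2L_a^3\quad\text{and}\quad\rho(z):=(1+|z|^2)^{2rd}\sum_{j=1}^rp(z_j)^2.
$$
The degrees of $L_a$, $H_a$ and $\rho$ are at most $rd$, $3rd$ and $6rd$. If $z\in\R^r$ and $a'$ is a point of $A$ nearest to $z$, then
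\begin{equation}\label{hermite}
|z-a'|^2+\sum_{a\in A}|H_a(z)-\delta_{aa'}|\leq c\rho(z).
\end{equation}
Indeed, near $a'$ both sides are comparable to $|z-a'|^2$, and $\rho$ is positive off $A$ and grows faster than the left hand side at infinity.

\subsection{Removing a denominator}
A \emph{rational map into $\K$ of size $D$} is a quotient $\gamma=G/\omega^b$, where $G:\R^k\to\R^n$ and $\omega:\R^k\to\R$ are polynomial, $\omega\neq0$, $b\geq1$,
$$
\deg(G)\leq D,\quad b(\deg(\omega)+2)\leq D\quad\text{and}\quad\gamma(\{\omega\neq0\})\subset\K.
$$
For $(w,u)\in\R^k\times\R$ we put
$$
q:=1-u\,\omega(w),\qquad\widetilde\gamma(w,u):=(u(1+q))^bG(w),\qquad W(w,u):=(1+|w|^2+u^2)^D.
$$

\begin{lem}\label{denom}
The polynomial map $\widetilde\gamma$ has degree $\leq2D$ and equals $\gamma$ on $\{q=0\}$. In addition:
\begin{itemize}
\item[(i)] If $|q|\leq\frac12$, then $\omega(w)\neq0$, $|\gamma|\leq cW$ and $|\widetilde\gamma-\gamma|\leq cq^2W$.
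\item[(ii)] $|\widetilde\gamma|\leq cW$ and $\dist(\widetilde\gamma,\K)\leq cq^2W$ everywhere.
\item[(iii)] $W(w,\lambda u)/W(w,u)\to1$ as $\lambda\to1$, uniformly in $(w,u)$.
\end{itemize}
\end{lem}
\begin{proof}
The bound for the degree and (iii) are clear, and the former gives $|\widetilde\gamma|\leq cW$. If $|q|\leq\frac12$, then $u=(1-q)/\omega$ and $\widetilde\gamma=(1-q^2)^b\gamma$. This proves (i), and also (ii) at such points. If $|q|>\frac12$, then $\dist(\widetilde\gamma,\K)\leq cW\leq4cq^2W$.
\end{proof}

\section{Rational maps onto the facets}\label{s3}

The main result of this section is the following.

\begin{prop}\label{boundary}
Let $\K\subset\R^n$ be non-degenerate and wide, let $d\geq1$ and put $\omega:=\prod_{i=1}^{n-1}(1+w_i^2)$. There exist a tiling of $\partial\K$ and
$$
O_n\Big(\sum_{j=1}^n\varphi_j(\K)\,d^{1-j}\Big)
$$
rational maps $G_i/\omega^b:\R^{n-1}\to\K$ of size $O_n(d)$ such that each cell is covered by one of them.
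\end{prop}

We begin with a simpler construction, which will be used for Theorems \ref{main2} and \ref{main4}. Its drawback is that the denominator depends on the polyhedron.

\subsection{A rational map onto a convex polyhedron}

\begin{lem}\label{wach}
Let $\Ee\subset\R^n$ be a non-degenerate $k$-dimensional convex polyhedron with at most $\mu$ facets. There exist a $k$-dimensional polytope $\Pi\subset\R^k$ and a rational map $\gamma=G/\omega$ into $\Ee$ with $\deg(G),\deg(\omega)\leq2\mu$ such that:
\begin{itemize}
\item[(i)] $\omega>0$ outside the hyperplanes spanned by the facets of $\Pi$.
\item[(ii)] $\gamma(\Pi\cap\{\omega\neq0\})=\Ee$ and $\gamma|_{\Int(\Pi)}$ is a chart of $\Int(\Ee)$.
\end{itemize}
\end{lem}
\begin{proof}
For $k=0$ take a constant map, so let $k\geq1$. The closed cone in $\R^{1+n}$ generated by $\{1\}\times\Ee$ is pointed and has at most $\mu+1$ facets. Choose a polytope $\Pi\subset\R^k$ and an affine embedding $\iota=(\iota_0,\iota'):\R^k\to\R\times\R^n$ that maps $\Pi$ onto a bounded section of this cone meeting all its rays. Then $\iota'/\iota_0:\Pi\cap\{\iota_0>0\}\to\Ee$ is a homeomorphism. Let $l_i$ be affine equations of the facets of $\Pi$. For each vertex $v$ of $\Pi$ put $b_v:=\prod_{l_i(v)\neq0}l_i^2$, and define
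$$
(\omega,G):=\sum_vb_v\,\iota(v).
$$
This map has degree $\leq2\mu$, takes values in the cone and satisfies (i).

For $w\in\Pi$ we have $b_v(w)>0$ exactly when $v$ is a vertex of the smallest face containing $w$. Hence $\chi:=\sum_vb_vv/\sum_vb_v$ is continuous on $\Pi$ and maps the relative interior of each face into itself. It is linearly homotopic to the identity as a map of the pair $(\Pi,\partial\Pi)$, so it has degree $1$ and is onto. As $\gamma=(\iota'/\iota_0)\circ\chi$ on $\Pi\cap\{\omega\neq0\}=\chi^{-1}(\{\iota_0>0\})$, (ii) follows.
\end{proof}

\subsection{A stable model for a flag}\label{frames}
Let $\Pp$ be a polytope of dimension $k\geq1$. A \emph{frame} of $\Pp$ assigns to each face $\Ee$ a point $o_\Ee\in\Int(\Ee)$ and vectors $\vec v_{\Ee,1},\ldots,\vec v_{\Ee,2k}\in\Ee-\Ee$ such that
\begin{equation}\label{frame}
o_\Ee+\tfrac1{k+1}(\Ee-\Ee)\subset\Ee\quad\text{and}\quad\max_{\Ee-\Ee}|\vec h|\leq\sum_i|\vec h(\vec v_{\Ee,i})|
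\end{equation}
for each linear form $\vec h$. For any polytope $\Ee$ of dimension $\leq k$ these conditions can be met with only $k$ vectors. The centroid $o$ satisfies $o-\Ee\subset k(\Ee-o)$, which gives the first one. For the second one take $\dim(\Ee)$ vectors of $\Ee-\Ee$ that span a parallelepiped of maximal volume. By Cramer's rule each element of $\Ee-\Ee$ has coordinates in $[-1,1]$ with respect to them. The remaining vectors are taken to be zero.

Fix a frame and a flag $\Ee_0\subset\cdots\subset\Ee_k=\Pp$. Write $o_j:=o_{\Ee_j}$, $\vec v_{ji}:=\vec v_{\Ee_j,i}$ and $B_j:=\Ee_j-\Ee_j$. Let $\sigma$ be the open simplex with vertices $o_0,\ldots,o_k$. As the flag varies, the closures of these simplices triangulate $\Pp$. Let $\lambda_0,\ldots,\lambda_k$ be the barycentric coordinates of $\sigma$ and put
$$
h_\alpha:=\sum_{j=1}^k\alpha_j\lambda_{j-1}\qquad(\alpha\in\R^k).
$$
The \emph{type} of the framed flag is the set of sign vectors taken on $\R^k$ by the linear forms
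\begin{equation}\label{forms}
\alpha\mapsto\alpha_j,\qquad\alpha\mapsto\vec h_\alpha(\vec v_{ji})\qquad(1\leq j\leq k,\ 1\leq i\leq2k).
\end{equation}
For each $k$ there are finitely many types. Put
$$
\Delta:=\{s\in\R^k:\ 1\geq s_1\geq\cdots\geq s_k\geq0\}\quad\text{and}\quad\veps:=\frac1{2k^2(k+1)}.
$$
The simplex $\sigma$ may be arbitrarily thin compared with the faces $\Ee_j$. The next lemma covers it in a way that nevertheless tolerates errors proportional to the size of these faces.

\begin{lem}\label{model}
There exist an integer $D\geq1$, polynomials $T_j$ and continuous functions $\overline T_j$ on $\Delta$ that depend only on $k$, and polynomials $S_{ji}$ that depend only on $k$ and the type, such that the maps
$$
\psi:=o_0+\sum_{j=1}^k\Big(T_j\,(o_j-o_{j-1})-\veps\sum_{i=1}^{2k}S_{ji}\vec v_{ji}\Big),\qquad
\overline\psi:=o_0+\sum_{j=1}^k\overline T_j\,(o_j-o_{j-1})
$$
have the following properties, where $T_0:=1$ and $T_{k+1}:=0$.
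\begin{itemize}
\item[(i)] On $\Delta$ we have $T_0\geq T_1\geq\cdots\geq T_{k+1}$, $T_j\geq s_j^D$ for $1\leq j\leq k$, and $\psi\in\sum_{j=0}^k(T_j-T_{j+1})\Ee_j\subset\Pp$.
\item[(ii)] $\overline\psi$ maps $(\Delta,\partial\Delta)$ to $(\cl(\sigma),\partial\sigma)$ with degree $\pm1$.
\item[(iii)] If $s\in\partial\Delta$ and $y\in\psi(s)+\frac\veps4\sum_{j=1}^kT_j(s)B_j$, the segment joining $y$ and $\overline\psi(s)$ does not meet $\sigma$.
\end{itemize}
\end{lem}
\begin{proof}
We work on $[0,1]^k$ by means of the quotient map $u\mapsto s$ onto $\Delta$ given by $s_j=u_1\cdots u_j$.

\noindent\emph{Step} 1. \emph{For each type there are continuous functions $b_{ji}:[0,1]^k\to[-1,1]$, with $b_{ji}$ independent of $u_l$ for $l>j+1$, such that the following holds for every framed flag of that type. If some coordinate of $u$ equals $1$, there exists a non-zero $\alpha\in{[0,+\infty[}^k$ such that for all $j,i$}
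\begin{equation}\label{signs}
\alpha_j=0\ \text{ if }\ u_j\leq\tfrac12,\qquad b_{ji}(u)\,\vec h_\alpha(\vec v_{ji})=|\vec h_\alpha(\vec v_{ji})|.
\end{equation}

The conditions on $\alpha$ involve only the signs of the forms \eqref{forms}, so it is enough to treat one framed flag of each type. Each point $\alpha$ of the compact set $Z:=\{\alpha\in[0,1]^k:\max_j\alpha_j=1\}$ has a neighborhood on which the forms \eqref{forms} that do not vanish at $\alpha$ keep their signs and are bounded away from zero. Choose finitely many of these neighborhoods that cover $Z$, and a common lower bound $\delta>0$. Put $\alpha(u):=(\max\{0,2u_j-1\})_j$ and let $b_{ji}(u)$ be the point of $[-1,1]$ nearest to $\vec h_{\alpha(u)}(\vec v_{ji})/\delta$. As $\lambda_{l-1}$ vanishes on $\Ee_j$ for $l>j+1$, this function does not depend on such $u_l$. If a coordinate of $u$ equals $1$, then $\alpha(u)\in Z$ lies in the chosen neighborhood of some $\alpha$, and this $\alpha$ satisfies \eqref{signs}.

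\noindent\emph{Step} 2. \emph{Construction of the functions.} Using Bernstein polynomials choose polynomials $\beta_{ji}:[0,1]^k\to[-1,1]$ in the same variables as $b_{ji}$, with $|\beta_{ji}-b_{ji}|\leq\frac12$. Let $D_0$ bound their degrees for all types. Start with $q_k:=1$ and for $j=k,\ldots,1$ choose an integer $p_j\geq1$ so large that
$$
\chi_j(t):=(1-(1-t)^{p_j})^{q_j}\quad\text{satisfies}\quad\chi_j(\tfrac12)^{-k}\leq1+\tfrac\veps4,
$$
and then put $q_{j-1}:=p_jq_j+D_0$. Define $D:=q_1$ and
$$
T_j:=\prod_{l\leq j}\chi_l(u_l),\qquad S_{ji}:=T_j\beta_{ji},\qquad\overline T_j:=\prod_{l\leq j}\min\Big\{1,\frac{\chi_l(u_l)}{\chi_l(\frac12)}\Big\}.
$$
Let $u_1^{a_1}\cdots u_k^{a_k}$ be a monomial of $T_j$ or $S_{ji}$. Then $q_l\leq a_l\leq q_{l-1}$ for $l\leq j$. If $j<k$, then also $a_{j+1}\leq D_0\leq q_j$ and the later exponents are zero. Thus $a_1\geq\cdots\geq a_k\geq a_{k+1}:=0$, and the monomial equals $\prod_ls_l^{a_l-a_{l+1}}$. Hence $T_j$ and $S_{ji}$ are polynomials in $s$. The function $\overline T_j$ vanishes if $s_j=0$, and otherwise $s$ determines $u_1,\ldots,u_j$. So it descends to a continuous function on $\Delta$. Note that $T_j\leq\overline T_j\leq(1+\frac\veps4)T_j$.

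\noindent\emph{Step} 3. \emph{Verification.} The inequalities in (i) hold because $t^D\leq\chi_l(t)\leq1$ on $[0,1]$. Summation by parts gives
$$
\psi=\sum_{l=0}^k(T_l-T_{l+1})\Big(o_l-\veps\sum_{j=1}^l\sum_{i=1}^{2k}\beta_{ji}\vec v_{ji}\Big),
$$
and the $l$-th bracket lies in $o_l+\frac1{k+1}B_l\subset\Ee_l$. This proves (i).

Put $\overline T_0=s_0=1$ and $\overline T_{k+1}=s_{k+1}=0$. Then $\lambda_j\circ\overline\psi=\overline T_j-\overline T_{j+1}$ is non-negative and vanishes on the facet $\{s_j=s_{j+1}\}$ of $\Delta$. So $\overline\psi$ maps each facet of $\Delta$ into the corresponding facet of $\cl(\sigma)$, which proves (ii).

Let $s,y$ be as in (iii). If $s_k=0$, both $y$ and $\overline\psi(s)$ lie in the affine span of $\Ee_{k-1}$, which does not meet $\sigma$. Otherwise some coordinate of $u$ equals $1$. Take $\alpha$ as in Step 1, and note that $h:=h_\alpha$ is positive on $\sigma$. If $\alpha_j\neq0$, then $u_j>\frac12$ and $\overline T_{j-1}=\overline T_j$. Hence $h(\overline\psi(s))=0$. Put $n_j:=\sum_i|\vec h(\vec v_{ji})|$. By \eqref{frame} we have $|\vec h|\leq n_j$ on $B_j$, which contains $o_j-o_{j-1}$. By \eqref{signs} we have $\sum_i\beta_{ji}\vec h(\vec v_{ji})\geq n_j/2$. Therefore
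$$
h(y)=\vec h(y-\psi(s))+\vec h(\psi(s)-\overline\psi(s))\leq\sum_{j=1}^k\Big(\frac\veps4+\frac\veps4-\frac\veps2\Big)T_jn_j=0.
$$
Thus $h\leq0$ on the segment, and (iii) follows.
\end{proof}

\subsection{Covering many flags at once}
A \emph{$d$-block} of a $k$-dimensional polytope $\Pp$ is a family of flags $\Ee_0^I\subset\cdots\subset\Ee_k^I=\Pp$, indexed by $I=(i_1,\ldots,i_k)\in\{1,\ldots,d\}^k$, such that $\Ee_j^I$ depends only on $i_{j+1},\ldots,i_k$. Repetitions are allowed.

Let $\operatorname{bl}(\Pp)$ be the least number of $d$-blocks that contain all the flags of $\Pp$. Any $d$ blocks of facets of $\Pp$ combine into a block of $\Pp$, so $\operatorname{bl}(\Pp)\leq1+d^{-1}\sum_\Ff\operatorname{bl}(\Ff)$, where $\Ff$ runs over the facets. With $\varphi_0:=1$, induction on $k$ gives
\begin{equation}\label{blocks}
\operatorname{bl}(\Pp)\leq\sum_{j=0}^k\varphi_j(\Pp)\,d^{-j}.
\end{equation}

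\begin{lem}\label{block}
Fix a frame and a $d$-block of $\Pp$, and let $\sigma_I$ be the open simplex of the $I$-th flag. There exist a polynomial map $g:[-1,1]^k\to\Pp$ of degree $O_k(d)$ and compact boxes $Q_I\subset{]{-1},1[}^k$ such that $g|_{Q_I}$ covers $\sigma_I$. More precisely, $g(\partial Q_I)\cap\sigma_I=\varnothing$ and $g|_{Q_I}$ has degree $\pm1$ over $\sigma_I$.

The boxes depend only on $k$ and $d$. The map $g$ is a linear combination of the points and vectors of the frame, whose coefficients are polynomials that depend only on the block and the types of its flags.
\end{lem}
\begin{proof}
Let $\psi_I,\overline\psi_I$ be the maps of Lemma \ref{model} for the $I$-th flag. Apply Lemma \ref{kernel} with the integer $D$ of that lemma and $\eta:=\veps/(4k)$. We obtain polynomials $\kappa_1,\ldots,\kappa_d,\vartheta:[-1,1]\to[0,1]$ of degree $O_k(d)$ and intervals $J_i$ such that $\sum_i\kappa_i=1$, the map $\vartheta:J_i\to[0,1]$ is a homeomorphism and $1-\kappa_i\leq\eta\vartheta^D$ on $J_i$. Define $Q_I:=J_{i_1}\times\cdots\times J_{i_k}$ and
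$$
s_j(x):=1-\prod_{l\geq j}(1-\vartheta(x_l)),\quad\kappa_I(x):=\prod_{j=1}^k\kappa_{i_j}(x_j),\quad g(x):=\sum_I\kappa_I(x)\,\psi_I(s(x)).
$$
As $s([-1,1]^k)\subset\Delta$, the map $g$ takes values in $\Pp$. Its degree and its dependence on the frame are as stated.

Fix $I$ and $x\in Q_I$, and let the sets $B_j$ refer to the $I$-th flag. Consider those $I'\neq I$ for which $j$ is the last position where $I'$ and $I$ differ. The sum of their weights $\kappa_{I'}(x)$ is at most
$$
1-\kappa_{i_j}(x_j)\leq\eta\vartheta(x_j)^D\leq\eta s_j^D\leq\eta T_j.
$$
For such $I'$ we have $\Ee_l^{I'}=\Ee_l^I$ if $l\geq j$, and both faces lie in $\Ee_j^I$ if $l<j$. As the polynomials $T_l$ do not depend on the type, Lemma \ref{model}(i) gives $\psi_{I'}-\psi_I\in B_j+\sum_{l>j}T_lB_l$. The sets $B_l$ are convex and contain the origin, so summing over $j$ we get
$$
g(x)-\psi_I(s(x))\in\eta\sum_{j=1}^k\sum_{l\geq j}T_lB_l\subset\frac\veps4\sum_{l=1}^kT_lB_l.
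$$

The map $s$ sends $\partial Q_I$ into $\partial\Delta$ and $\Int(Q_I)$ homeomorphically onto $\Int(\Delta)$. By Lemma \ref{model}(iii) the linear homotopy from $\overline\psi_I\circ s$ to $g$ avoids $\sigma_I$ on $\partial Q_I$. By Lemma \ref{model}(ii) the degree of $g|_{Q_I}$ over $\sigma_I$ is $\pm1$. Hence $g$ restricts to a chart of $\sigma_I$ on $Q_I\cap g^{-1}(\sigma_I)$, and the compact set $g(Q_I)$ contains $\cl(\sigma_I)$.
\end{proof}

For $k=0$ the lemma holds trivially with a constant map.

\subsection{Proof of Proposition \ref{boundary}}
Choose affine coordinates so that $x_n>0$ on $\rec{\K}\setminus\{0\}$ and $x_n<0$ at the vertices of $\K$. For an unbounded face $\Ee$ and $t\geq0$ consider the polytopes
$$
\Ee^t:=\Ee\cap\{x_n=t\}\quad\text{and}\quad\Rr_\Ee:=\rec{\Ee}\cap\{x_n=1\}.
$$
The vertices of $\Ee^t$ lie on unbounded edges of $\Ee$, so $\Ee^t=\Ee^0+t\Rr_\Ee$.

\subsubsection{The unbounded part of a facet}
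Let $\Ff$ be an unbounded facet and put $k:=n-2$. The faces of $\Ff^t$ are the sets $\Ee^t$, where $\Ee$ runs over the unbounded faces of $\Ff$. Choose a point and $k$ vectors satisfying \eqref{frame} for $\Ee^0$, say $o,\vec v_i$, and for $\Rr_\Ee$, say $o',\vec v_i\,'$. Assigning to $\Ee^t$ the point $o+to'$ and the $2k$ vectors $\vec v_i,t\vec v_i\,'$, we get a frame of $\Ff^t$ that depends affinely on $t$. The set of values of $t$ for which a flag has a given type is semialgebraic. So there exists $t_0>0$ such that all the types, for all such $\Ff$, are constant for $t\geq t_0$.

For each $d$-block, Lemma \ref{block} now provides maps $g_t:[-1,1]^k\to\Ff^t$ for $t\geq t_0$, which depend affinely on $t$. Let $\sigma_I^t$ be the corresponding open simplices. The set $\sigma_I^+:=\bigcup_{t>t_0}\sigma_I^t$ is an $(n-1)$-cell with closure $\bigcup_{t\geq t_0}\cl(\sigma_I^t)$. The map
$$
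Q_I\times{[t_0,+\infty[}\to\Ff,\quad(x,t)\mapsto g_t(x)
$$
has last component $t$, so it is proper. It sends the boundary of its domain outside $\sigma_I^+$, and its degree over $\sigma_I^+$ is that of any slice, namely $\pm1$. Thus it covers $\sigma_I^+$. By \eqref{blocks}, at most $\sum_j\varphi_j(\Ff)d^{-j}$ blocks provide cells whose closures have union $\Ff\cap\{x_n\geq t_0\}$.

\subsubsection{The bounded part of a facet}
For each facet $\Ff$, bounded or not, apply Lemma \ref{block} with $k:=n-1$ to the polytope $\Ff^-:=\Ff\cap\{x_n\leq t_0\}$. A chain counted by $\varphi_j(\Ff^-)$ either is the truncation of a chain counted by $\varphi_j(\Ff)$, or enters the hyperplane $\{x_n=t_0\}$ at some step. In the latter case it is determined by that step and a chain counted by $\varphi_{j-1}(\Ff)$. Hence $\varphi_j(\Ff^-)\leq\varphi_j(\Ff)+j\varphi_{j-1}(\Ff)$, and $n\sum_j\varphi_j(\Ff)d^{-j}$ blocks suffice.

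\subsubsection{Conclusion}
As $\sum_\Ff\varphi_j(\Ff)=\varphi_{j+1}(\K)$, the total number of maps is as claimed. Substitute $2w_i/(1+w_i^2)$ for each variable that ranges over $[-1,1]$, and $t_0+w_{n-1}^2$ for $t$. These substitutions map $\R$ onto $[-1,1]$ and ${[t_0,+\infty[}$, and they restrict to homeomorphisms from open intervals onto the interiors of these sets. We obtain rational maps into $\K$ of size $O_n(d)$, with a common denominator $\omega^b$, that cover the same cells.\qed

\section{Polynomial maps of least degree onto convex polyhedra}\label{s4}

\subsection{The lower bound}

\begin{prop}\label{lower1}
Let $\K\subsetneq\R^n$ be an $n$-dimensional convex polyhedron and let $f:\R^N\to\R^n$ be a polynomial map of degree $d$ with image $\K$. For $0\leq k<n$ the number of $k$-dimensional faces of $\K$ is at most $((k+1)(d-1))^{N-k}$.
\end{prop}
\begin{proof}
Clearly $d\geq2$. Let $Z\subset\C^N$ be the set where the Jacobian matrix of $f$ has rank $\leq k$. It is defined by minors of degree at most $\delta:=(k+1)(d-1)$. Let $\Ee$ be a $k$-dimensional face. If $h\geq0$ is the inequality of a facet containing $\Ee$, then $h\circ f$ attains its minimum on $f^{-1}(\Ee)$, so its gradient vanishes there. Hence $\Ee\subset f(Z)$.

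The image of each irreducible component of $Z$ has dimension $\leq k$. So some component, necessarily of dimension $\geq k$, has Zariski dense image in the complex affine span of $\Ee$. Different faces give different components. A generic affine subspace of dimension $N-k$ meets each of them at a point that lies on no other component of $Z$. Thus the number of faces is at most the number of irreducible components of a subset of $\C^{N-k}$ defined by polynomials of degree $\leq\delta$. By B\'ezout's inequality this number is at most $\delta^{N-k}$, see \cite[Prop. 2.3]{hs}.
\end{proof}

\subsection{From the boundary to the whole polyhedron}

\begin{prop}\label{glue1}
Let $\K\subset\R^n$ be wide, let $N\geq n$ and put $r:=N-n+1$. Let $\gamma_i=G_i/\omega^b$, for $i=1,\ldots,\ell$, be rational maps into $\K$ of size $D$ in $n-1$ variables. Suppose that each cell of some tiling of $\partial\K$ is covered by one of them. If $d$ is a positive integer with $d^r\geq(n+1)\ell$, then
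$$
\dg_N(\K)\leq2D+8rd(\deg(\omega)+1).
$$
\end{prop}
\begin{proof}
Take $\vec e_j,M,\eta$ from Lemma \ref{crit} and use the notation of \ref{grid}. Assign to each $a\in A$ a pair $(\gamma_a,\vec e_a)$ among the pairs $(\gamma_i,\vec e_j)$, so that all of them occur. Denote the coordinates of $\R^N$ by $(w,u,z_2,\ldots,z_r)$ with $w\in\R^{n-1}$, and put $z_1:=u\,\omega(w)$. Define $g_a:=\widetilde\gamma_a(w,u/a_1)$ and
$$
g:=\sum_{a\in A}H_a(z)\,g_a,\qquad f:=g+\Lambda\,\rho(z)\,W(w,u)\sum_{a\in A}L_a(z)^2\,\vec e_a.
$$
The degree of $f$ satisfies the stated bound. We claim that $f(\R^N)=\K$ if $\Lambda$ is large enough.

\subsubsection{The image lies in $\K$}
Let $a$ be a point of $A$ nearest to $z$. The value of $q$ at $(w,u/a_1)$ is $1-z_1/a_1$, which is at most $|z-a|$ in absolute value. By \eqref{hermite} and Lemma \ref{denom}(ii),
$$
|g-g_a|\leq c\rho W\quad\text{and}\quad\dist(g_a,\K)\leq c\rho W.
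$$
As $\sum_aL_a^2\geq d^{-r}$, the cone $\rec{\K}$ contains a ball of center $\sum_aL_a(z)^2\vec e_a$ whose radius does not depend on $z$. By \eqref{push}, $f(\R^N)\subset\K$ for $\Lambda$ large.

\subsubsection{The image contains $\K$}
Fix $a\in A$. For $\omega(w)\neq0$ and $\zeta\geq0$ let
$$
x(w,\zeta):=\big(w,(a_1+\zeta)/\omega(w),a_2,\ldots,a_r\big).
$$
At this point $z=a+(\zeta,0,\ldots,0)$. In particular $f(x(w,0))=\gamma_a(w)$, so $\partial\K\subset f(\R^N)$.

Put $W_a(w):=W(w,a_1/\omega(w))$ and note that $|\gamma_a|\leq cW_a$. By \eqref{hermite} and Lemma \ref{denom}, the following estimates hold at $x(w,\zeta)$ as $\zeta\to0$, uniformly in $w$:
\begin{gather*}
|g-\gamma_a(w)|\leq c\zeta^2W_a,\qquad W=W_a\cdot(1+o(1)),\\
\rho=\rho_a\zeta^2(1+o(1)),\qquad\sum_{a'}L_{a'}^2\vec e_{a'}=\vec e_a+o(1),
\end{gather*}
where $\rho_a>0$ is a constant. For $0<\tau\leq M|\gamma_a(w)|$ define
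$$
\theta(w,\tau):=x(w,\zeta)\quad\text{with}\quad\zeta:=\sqrt{\frac{\tau}{\Lambda\rho_aW_a(w)}}\leq\frac c{\sqrt\Lambda}.
$$
Then $|f(\theta(w,\tau))-\gamma_a(w)-\tau\vec e_a|/\tau\to0$ uniformly as $\Lambda\to+\infty$. By Lemma \ref{crit}, $\Int(\K)\subset f(\R^N)$ for $\Lambda$ large.
\end{proof}

\subsection{Proof of Theorems \ref{main3} and \ref{main1}}
Both lower bounds follow from Proposition \ref{lower1}. Let $\K$ be non-degenerate and let $d_0$ be the least positive integer such that $\varphi_j(\K)\leq d_0^{N-n+j}$ for all $j$. Proposition \ref{boundary} applied with $d_0$ provides $O_n(d_0^{N-n+1})$ maps of size $O_n(d_0)$, with $\deg(\omega)=2n-2$. Proposition \ref{glue1} then applies with $d=O_n(d_0)$ and gives $\dg_N(\K)=O_N(d_0)$. This proves Theorem \ref{main3}.

As $\varphi_j(\K)\leq m^j$, the case $N=n$ gives Theorem \ref{main1} for non-degenerate polyhedra. If $\K=\Pp\times\R^l$, then $\dg_n(\K)\leq\dg_{n-l}(\Pp)$, and a half-line is the image of $\R$ under a map of degree $2$. The general case follows.\qed

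\subsection{Proof of the first part of Theorem \ref{main4}}
As before we may assume that $\K$ is non-degenerate, so $m\geq n\geq2$. Apply Lemma \ref{wach} with $\mu:=m-1$ to each facet, obtaining maps $G_i/\omega_i$ and polytopes $\Pi_i\subset\R^{n-1}$. After translating each $\Pi_i$, together with its map, by a large generic vector, no $\Pi_i$ meets a hyperplane spanned by a facet of another one. Then $\omega:=\omega_1\cdots\omega_m$ has the same zeros on $\Pi_i$ as $\omega_i$. Written with the common denominator $\omega$, the $m$ maps have size $2m^2$ and still cover the relative interiors of the facets. As $\deg(\omega)+1\leq2m^2$, Proposition \ref{glue1} with $d:=(n+1)m$ gives
$$
\dg_n(\K)\leq4m^2+16(n+1)m^3\leq25nm^3.\eqno\qed
$$

\begin{remark}
Fernando and Ueno \cite[\S1]{fu} ask for the least degree of a polynomial map from the closed unit ball of $\R^n$ onto a union of polytopes. For one $n$-dimensional polytope $\Pp$ with $m$ facets the answer has order $m$. Indeed, all the flags of $\Pp$ fit into a single $m$-block, so $\Pp$ is the image of $[-1,1]^n$ under a map of degree $O_n(m)$ by Lemma \ref{block}, and the cube is a polynomial image of the ball \cite[\S2]{fu}. Conversely, the Zariski closure of the image of the sphere is irreducible, so it contains at most one facet. The proof of Proposition \ref{lower1} applies to the other facets and gives $m-1\leq n(d-1)$.
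\end{remark}

\section{Polynomial maps of least degree onto interiors of convex polyhedra}\label{s5}

\subsection{Placing models along parallel lines}
A \emph{piece} is an $(n-1)$-dimensional convex polyhedron of the form $\Ee+{[0,+\infty[}\,\vec v$, where the \emph{base} $\Ee$ is a non-degenerate convex polyhedron and either
\begin{itemize}
\item[(a)] $\dim(\Ee)=n-1$ and $\vec v=0$, or
\item[(b)] $\dim(\Ee)=n-2$ and $\vec v$ is not parallel to $\Ee$.
\end{itemize}

\begin{prop}\label{glue2}
Let $\K\subset\R^n$ be wide and let $N\geq n$. Suppose that $\partial\K$ is a union of $\ell$ pieces whose bases have at most $\mu$ facets, and that all of them are of kind {\rm(b)} if $N=n$. Put $B:=4\mu+5$. If $d$ is a positive integer with $d^{N-1}\geq(n+1)\ell$, then
$$
\dg_N(\Int(\K))\leq6Nd+2B(2B+d).
$$
\end{prop}
\begin{proof}
The relative interiors of the pieces form a tiling. Take $\vec e_j,M,\eta$ from Lemma \ref{crit}.

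\subsubsection{A model for one piece and one direction}\label{one}
Fix a piece and an index $j$. Let $\gamma=G/\omega$ and $\Pi$ be given by Lemma \ref{wach} for its base. The map $\gamma$ has size $D:=2\mu+2$. Let $q,\widetilde\gamma,W$ be as in Lemma \ref{denom}. With one more variable $s$ define
\begin{gather*}
T:=q^2+(qs-1)^2,\qquad Y:=s(qs-1),\\
g(w,u,s):=\widetilde\gamma(w,u)+Y^2\vec v+\Lambda\,T\,(W+Y^2)\,\vec e_j.
\end{gather*}
This map has degree at most $4D+2=2B$. It involves $n+1$ variables in case (a) and $n$ variables in case (b), so we may regard it as a map on $\R^N$. From $1=sq-(qs-1)$ and the Cauchy--Schwarz inequality we get
\begin{equation}\label{tpos}
T\geq\frac1{1+s^2}>0.
\end{equation}
As $\vec v\in\rec{\K}$, Lemma \ref{denom}(ii) gives $\dist(\widetilde\gamma+Y^2\vec v,\K)\leq cTW$. By \eqref{push}, $g(\R^N)\subset\Int(\K)$ for $\Lambda$ large.

The relative interior of the piece has the chart $\widehat\gamma:=\gamma(w)+y^2\vec v$, where $w\in\Int(\Pi)$, and $y$ is a positive variable in case (b) and is $0$ in case (a). Put $W_0:=W(w,1/\omega(w))$. For $0<\tau\leq M|\widehat\gamma|$ let
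$$
T_0:=\frac{\tau}{\Lambda(W_0+y^2)}\leq\frac c\Lambda.
$$
The function $s\mapsto(s^{-1}+ys^{-2})^2+y^2s^{-2}$ decreases strictly from $+\infty$ to $0$ on ${]0,+\infty[}$. So it takes the value $T_0$ at a unique $s>0$, which depends continuously on $(w,y,\tau)$. Let $u:=(1-s^{-1}-ys^{-2})/\omega(w)$, and let $\theta_0(w,y,\tau)\in\R^N$ be the point $(w,u,s)$, with the unused coordinates equal to zero.

At this point $q=s^{-1}+ys^{-2}$, so $Y=y$, $T=T_0$ and $q^2\leq T_0\leq c/\Lambda$. By Lemma \ref{denom}, uniformly as $\Lambda\to+\infty$,
$$
\Lambda T(W+Y^2)=\tau\,\frac{W+y^2}{W_0+y^2}=\tau(1+o(1))\quad\text{and}\quad|\widetilde\gamma-\gamma|\leq cT_0W_0\leq\frac{c\tau}\Lambda.
$$
We fix $\Lambda\geq1$ so large that $g(\R^N)\subset\Int(\K)$, that $u>0$ on the image of $\theta_0$, and that
\begin{equation}\label{half}
|g\circ\theta_0-\widehat\gamma-\tau\vec e_j|\leq\tfrac\eta2\tau.
\end{equation}
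Finally, choose linear coordinates $x$ on $\R^N$ with $x_N=u+s$. As $w$ is bounded, $u,s>0$ and $\tau\geq T$, we deduce from \eqref{tpos} that the points $x=\theta_0(w,y,\tau)$ satisfy
\begin{equation}\label{cone}
1+|x|^2\leq c(1+x_N^2)\quad\text{and}\quad\tau\geq\frac1{1+x_N^2}.
\end{equation}

\subsubsection{Gluing the models}
Use the notation of \ref{grid} with $r:=N-1$, and index the models of \ref{one} as $g_a$ with $a\in A$, allowing repetitions. For $(z,x)\in\R^{N-1}\times\R^N$ define
$$
F(z,x):=\sum_{a\in A}H_a(z)g_a(x)+\Lambda_1\rho(z)(1+|x|^2)^B\vec e_0.
$$
If $a$ is a point of $A$ nearest to $z$, then by \eqref{hermite} the first sum differs from $g_a(x)\in\Int(\K)$ by at most $c\rho(z)(1+|x|^2)^B$. By \eqref{push} we can fix $\Lambda_1$ so that $F$ takes values in $\Int(\K)$. For $(z,t)\in\R^{N-1}\times\R$ define
\begin{gather*}
\Psi(z,t):=\big(\Lambda_2(1+t^2)^Bp(z_1),\ldots,\Lambda_2(1+t^2)^Bp(z_{N-1}),\,t\big),\\
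f(z,t):=F(z,\Psi(z,t)).
\end{gather*}
Then $f(\R^N)\subset\Int(\K)$ and $\deg(f)\leq6Nd+2B(2B+d)$.

Fix $a\in A$ and let $x=\theta_0(w,y,\tau)$ be a point associated with the model $g_a$. The roots of $p$ are simple, so $p$ has a smooth inverse near each of them. By \eqref{cone}, if $\Lambda_2$ is large, the equation $\Psi(z,x_N)=x$ has a solution $z=z(x)$ that depends continuously on $x$ and satisfies
$$
|z-a|^2\leq c\Lambda_2^{-2}(1+x_N^2)^{1-2B}.
$$
Near $a$ we have $\rho(z)\leq c|z-a|^2$. Using \eqref{hermite}, \eqref{cone} and $B\geq2$ we obtain
$$
|f(z(x),x_N)-g_a(x)|\leq c\rho(z)(1+|x|^2)^B\leq c\Lambda_2^{-2}(1+x_N^2)^{1-B}\leq c\Lambda_2^{-2}\tau.
$$
For $\Lambda_2$ large this is at most $\eta\tau/2$. By \eqref{half} the maps $\theta:=(z(x),x_N)$ satisfy the hypotheses of Lemma \ref{crit}, so $f(\R^N)=\Int(\K)$.
\end{proof}

\subsection{Proof of the upper bounds in Theorems \ref{main2} and \ref{main4}}
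Let $\Ff$ be a non-degenerate unbounded convex polyhedron and let $0\neq\vec v\in\rec{\Ff}$. As $\Ff$ contains no line,
\begin{equation}\label{sweep}
\Ff=\bigcup_\Ee\big(\Ee+{[0,+\infty[}\,\vec v\,\big),
\end{equation}
where $\Ee$ runs over the facets of $\Ff$ that are not parallel to $\vec v$. A polytope is the union of the pyramids over its facets with apex at an interior point. By induction, each non-degenerate $k$-dimensional convex polyhedron $\Ff$ is a union of at most $\fl(\Ff)$ non-degenerate $k$-dimensional convex polyhedra with at most $k+1$ facets. If $\Ff$ is unbounded, they have the form $\Ee+{[0,+\infty[}\,\vec v$ with $\dim(\Ee)=k-1$.

Write $\K=\Pp\times\R^l$ with $\Pp$ non-degenerate. Decompose the facets of $\Pp$ in this way and $\R^l$ into orthants. We express $\partial\K$ as a union of at most $2^l\fl(\K)$ pieces whose bases have at most $n$ facets. All of them can be taken of kind (b) if $\K$ has no bounded facets. Proposition \ref{glue2} with $d=O_N(\fl(\K)^{1/(N-1)})$ gives the upper bound in Theorem \ref{main2}.

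For Theorem \ref{main4} we may assume $l\leq1$, by taking products with an identity map, and $N\leq n+1$. Then $n\leq m+1$. If $l=1$, we use the $2m$ pieces $\Ff\times{[0,+\infty[}$ and $\Ff\times{]{-\infty},0]}$, where $\Ff$ is a facet of $\Pp$. If $l=0$ and $N=n+1$, we use the facets of $\K$. If $l=0$ and $N=n$, we apply \eqref{sweep} once to each facet and obtain at most $m^2$ pieces, and only $m$ if $n=2$. In all cases Proposition \ref{glue2} applies with $\mu:=m$ and $d:=6m$, and it gives $\dg_N(\Int(\K))\leq Cm^2$.\qed

\subsection{Proof of the lower bound in Theorem \ref{main2}}
Let $f:\R^N\to\R^n$ have degree $d$ and image $\Int(\K)$. We prove that $\fl(\K)=O_N(d^{N-1})$. We start from a large sphere and cut it by $N-1$ hypersurfaces of degree $O_N(d)$, in such a way that the resulting finite set has a different point for each flag. As in Milnor's bound for Betti numbers \cite{m}, singular sets are replaced by nearby smooth level sets.

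Composing $f$ with a projection, we may assume that $\K$ is non-degenerate. A half-line has one flag, so we may still assume $n\geq2$. Choose coordinates so that, for each face $\Ee$ of dimension $k$, the projection $\pi_k$ onto the first $k$ coordinates is bijective on the affine span of $\Ee$. Let ${\sf M}(\Ee)$ be the $n\times k$ matrix of the linear part of its inverse. A flag is determined by its vertex and the matrices of its other faces.

For sets $X_t$ defined for large $t$, let $\lim X_t$ be the set of points whose distance to $X_t$ tends to $0$ as $t\to+\infty$. It is closed. A \emph{$k$-system} consists of polynomials
$$
p_1=|x|^2-t^2,\ p_2,\ldots,p_{N-k}
$$
in $x\in\R^N$ and a tuple $\Gamma$ of rational functions of $x$ with a common denominator $\omega$, subject to two conditions.
\begin{itemize}
\item All the polynomials involved have degree $O_N(d)$ in $x$, and their coefficients are semialgebraic functions of $t$, defined for large $t$.
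\item On the compact set $V_t:=\{p_1=\cdots=p_{N-k}=0\}$ the gradients of the $p_i$ are linearly independent and $\omega\neq0$.
\end{itemize}

\subsubsection{Main claim}\label{claim}
\emph{For $k=n-1,\ldots,0$ there exists a $k$-system such that every chain of faces $\Ee_{n-1}\supset\cdots\supset\Ee_k$ with $\dim(\Ee_i)=i$ satisfies}
$$
\Ee_k\times\{({\sf M}(\Ee_{n-1}),\ldots,{\sf M}(\Ee_{k+1}))\}\subset\lim\,(f,\Gamma)(V_t).
$$

For $k=0$ the set $V_t$ has $O_N(d^{N-1})$ points by B\'ezout's theorem, because $p_1$ has degree $2$. The limit contains $\fl(\K)$ different points. So the claim implies the lower bound. We prove it by descending induction. Each choice below is made separately for each $t$ and is subject to a first order condition, so it can be made semialgebraic in $t$.

\subsubsection{The case $k=n-1$}
Here $\Gamma$ is empty and the claim reads $\partial\K\subset\lim f(V_t)$. This inclusion holds for the $(N-1)$-system given by the sphere. Indeed, let $y\in\partial\K$ and $\vec e\in\Int(\rec{\K})$, and choose $x(\lambda)\in f^{-1}(y+\lambda\vec e\,)$ semialgebraically for $\lambda>0$. This curve is continuous for small $\lambda$, and it tends to infinity as $\lambda\to0$ because $y\notin f(\R^N)$. Hence it meets every large sphere, at points whose images tend to $y$.

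Suppose that the inclusion holds for a $k$-system with $k\geq n$. We construct a $(k-1)$-system with the same property. For a linear map $L:\R^N\to\R^n$ let $R$ be the Gram determinant of the gradients of $p_1,\ldots,p_{N-k}$ and of the components of $f+L$. It is a non-negative polynomial of degree $O_N(d)$, and its zeros on $V_t$ are the points where $(f+L)|_{V_t}$ is not a submersion. At any given point of $V_t$ we have $R>0$ for generic $L$. As $V_t$ is an analytic manifold with finitely many components, we can choose $L$ of norm $\leq t^{-2}$ so that $Z_t:=V_t\cap\{R=0\}$ is nowhere dense in $V_t$. Note that $|L(x)|\leq1/t$ on $V_t$.

Given $y\in\partial\K$, choose $y^*\notin\K$ whose nearest point in $\K$ is $y$, and let $x_t$ minimize $|f+L-y^*|$ on $V_t$. For large $t$ the minimum is positive, so $x_t\in Z_t$. As $y\in\lim f(V_t)$, we have $\limsup|f(x_t)-y^*|\leq|y-y^*|$. Since $f(x_t)\in\K$ and the nearest point is unique, $f(x_t)\to y$. Thus $\partial\K\subset\lim f(Z_t)$.

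Cover $Z_t$ by finitely many connected open subsets of $V_t$ that meet $Z_t$ and whose images under $f$ have diameter $\leq1/t$. On each of them $R$ takes all small positive values. Choose a regular value $\veps(t)>0$ of $R|_{V_t}$ that is taken on all of them. Adding the polynomial $R-\veps(t)$ we get the required $(k-1)$-system. After $N-n$ steps we reach $k=n-1$.

\subsubsection{From $k$ to $k-1$}
Take a $k$-system as in \ref{claim} with $k\geq1$. Let $J$ be the Jacobian determinant of $(p_1,\ldots,p_{N-k},f_1,\ldots,f_k)$. On $V_t\cap\{J\neq0\}$ the functions $f_1,\ldots,f_k$ are local coordinates. Let $\partial_1,\ldots,\partial_k$ be the corresponding vector fields. By Cramer's rule, $J\partial_i\phi$ is the Jacobian determinant obtained by replacing $f_i$ by $\phi$. Define
$$
\Gamma':=\big(\Gamma,(\partial_1f,\ldots,\partial_kf)\big),\qquad\Theta:=\sum_{i=1}^k|\partial_i\Gamma'|^2,\qquad P:=(\omega J)^8(1-\Theta).
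$$
The tuple $\Gamma'$ has denominator $\omega J$ and $\Theta$ has denominator $\omega^4J^6$. So $P$ is a polynomial of degree $O_N(d)$ divisible by $J$, and
$$
U_t:=V_t\cap\{P>0\}=V_t\cap\{J\neq0,\ \Theta<1\}.
$$
Fix a chain $\Ee_{n-1}\supset\cdots\supset\Ee_k$. Put $\Gamma_0:=({\sf M}(\Ee_{n-1}),\ldots,{\sf M}(\Ee_{k+1}))$ and $\Gamma_0':=(\Gamma_0,{\sf M}(\Ee_k))$.

\noindent\emph{Step} 1. \emph{We have $\Ee_k\times\{\Gamma_0'\}\subset\lim\,(f,\Gamma')(U_t)$.}

For $v\in O:=\pi_k(\Int(\Ee_k))$ let $y(v)$ be the point of $\Ee_k$ over $v$. Choose semialgebraically a point $x(v,t)\in V_t$ at which $(f,\Gamma)$ is nearest to $(y(v),\Gamma_0)$. Then $(f,\Gamma)(x(v,t))\to(y(v),\Gamma_0)$ for each $v$. By Lemma \ref{deriv}, for $v$ in a dense subset of $O$ the map $x(\cdot,t)$ is smooth near $v$ for large $t$, and the $2$-jet at $v$ of $(f,\Gamma)\circ x(\cdot,t)$ converges to that of the affine map $(y(\cdot),\Gamma_0)$.

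In particular, the $2$-jet of $\pi_k\circ f\circ x(\cdot,t)$ converges to that of the identity. Hence $J(x(v,t))\neq0$ for large $t$, and the chain rule gives $\Gamma'(x(v,t))\to\Gamma_0'$ and $\Theta(x(v,t))\to0$. So $(y(v),\Gamma_0')$ belongs to the limit. As the limit is closed, Step 1 follows.

A bounded set has a finite $1/t$-net. Hence we can choose a regular value $\veps(t)>0$ of $P|_{V_t}$ so small that each point of $(f,\Gamma')(U_t)$ of norm $\leq t$ is within $1/t$ of $(f,\Gamma')(U_t^*)$, where $U_t^*:=V_t\cap\{P\geq\veps(t)\}$. Then Step 1 also holds for the compact sets $U_t^*\subset U_t$. Adding the polynomial $P-\veps(t)$ and replacing $\Gamma$ by $\Gamma'$, we obtain a $(k-1)$-system with zero set $V_t':=V_t\cap\{P=\veps(t)\}$. It does not depend on the chain.

\noindent\emph{Step} 2. \emph{If $\Ee_{k-1}$ is a facet of $\Ee_k$, then $\Ee_{k-1}\times\{\Gamma_0'\}\subset\lim\,(f,\Gamma')(V_t')$.}

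Let $y\in\Ee_{k-1}$ and take $x_t\in U_t^*$ with $(f,\Gamma')(x_t)\to(y,\Gamma_0')$. Let $h$ be an affine function that is non-negative on $\K$, vanishes on $\Ee_{k-1}$ and is not identically zero on $\Ee_k$. After scaling $h$, there is a unit vector $\xi\in\R^k$ with $\vec h({\sf M}(\Ee_k)\xi)=-2$.

Follow the integral curve of $\sum_i\xi_i\partial_i$ that starts at $x_t$. While it stays in $U_t^*$, the tuple $\Gamma'$ moves with speed $\leq1$, because $\Theta<1$. The velocity $\sum_i\xi_i\partial_if$ of $f$ is a linear function of $\Gamma'$. So there exists $s_0>0$ such that, for large $t$, up to time $s_0$ and while the curve stays in $U_t^*$, the velocity of $f$ is bounded independently of $t$ and the derivative of $h\circ f$ is $\leq-1$.

But $h\circ f\geq0$ on $\R^N$ and $h(f(x_t))\to0$. As $U_t^*$ is a compact subset of the domain of the vector field, for large $t$ the curve must reach $V_t'$ by time $h(f(x_t))$. At the point so obtained $(f,\Gamma')$ still tends to $(y,\Gamma_0')$. This proves Step 2, the claim \ref{claim} and Theorem \ref{main2}.\qed

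\subsection{Proof of Corollary \ref{worst}}
Put $k:=\lfloor n/2\rfloor$. Truncating $\K$ beyond its vertices we get a polytope with $m+1$ facets and at least $\fl(\K)$ flags. Pulling the vertices of its polar produces a simplicial polytope with $m+1$ vertices and at least as many flags. By the Upper Bound Theorem \cite[\S8.4]{z} the latter has $O_n(m^k)$ facets, so $\fl(\K)=O_n(m^k)$. Hence $\varphi_j(\K)=O_n(m^{\min\{j,k\}})$. The quotient $\min\{j,k\}/(N-n+j)$ is largest for $j=k$, so the upper bounds follow from Theorems \ref{main2} and \ref{main3}.

For the lower bounds take the polar of a cyclic $n$-polytope with $m+1$ vertices, and send the facet dual to the first vertex to infinity by a projective transformation. The result is a simple non-degenerate wide polyhedron $\K$ with $m$ facets. As cyclic polytopes are neighborly, $\fl(\K)\geq\nu_k(\K)=\binom mk$. If $n\geq3$, the first vertex is adjacent to all the others, so $\K$ has no bounded facets. Theorems \ref{main2} and \ref{main3} now give the lower bounds.\qed

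\appendix
\section{Two auxiliary lemmas}

The first lemma combines Fej\'er's kernel with the usual amplification by majority vote.

\begin{lem}\label{kernel}
Let $D,d\geq1$ be integers and let $0<\eta\leq1$. There exist polynomials $\kappa_1,\ldots,\kappa_d,\vartheta:[-1,1]\to[0,1]$ of degree $O_{D,\eta}(d)$ and compact intervals $J_1,\ldots,J_d\subset{]{-1},1[}$ such that $\sum_i\kappa_i=1$, each $\vartheta:J_i\to[0,1]$ is a homeomorphism and $1-\kappa_i\leq\eta\vartheta^D$ on $J_i$.
\end{lem}
\begin{proof}
The kernel $\Phi(\phi):=(2d)^{-2}\sum_{a,b=0}^{2d-1}\cos((a-b)\phi)$ is non-negative and satisfies $\Phi(\phi)\geq1-2d^2\phi^2$. Put $\phi_i:=\frac{(2i-1)\pi}{2d}$ for $i=1,\ldots,d$. The translates of $\Phi$ by the $2d$ equally spaced angles $\pm\phi_i$ add up to $1$. So the formulas
$$
P_i(\cos\phi):=\Phi(\phi-\phi_i)+\Phi(\phi+\phi_i)
$$
define polynomials of degree $<2d$ that are non-negative on $[-1,1]$ and add up to $1$.

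Draw $2D-1$ independent indices with probabilities $P_1(x),\ldots,P_d(x)$ and select the most frequent one, the smallest in case of a tie. The probability $\kappa_i(x)$ of selecting $i$ is a polynomial of degree $\leq4Dd$. If $i$ is not selected, at least $D$ draws differ from $i$. Hence $1-\kappa_i\leq(4(1-P_i))^D$.

Choose an integer $A\geq\sqrt{8/\eta}$, define $\vartheta(\cos\phi):=\sin^2(2Ad\phi)$ and let $J_i:=\cos([\phi_i,\phi_i+\frac{\pi}{4Ad}])$. Then $\vartheta:J_i\to[0,1]$ is a homeomorphism and $\vartheta\geq A^2d^2(\phi-\phi_i)^2$ on $J_i$. Consequently $4(1-P_i)\leq8\vartheta/A^2\leq\eta\vartheta$ on $J_i$, and the statement follows.
\end{proof}

The second lemma is a standard property of semialgebraic families.

\begin{lem}\label{deriv}
Let $O\subset\R^k$ be open and let $\phi:O\times{]t_0,+\infty[}\to\R$ be semialgebraic. For $v$ outside a nowhere dense semialgebraic set, $\phi$ is smooth near $(v,t)$ for all large $t$. If $\phi(v,t)\to0$ as $t\to+\infty$ for each $v$, then for $v$ outside a nowhere dense semialgebraic set the derivatives of $\phi$ of orders $1$ and $2$ with respect to $v$ also tend to $0$.
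\end{lem}
\begin{proof}
The function $\phi$ is smooth outside a closed semialgebraic set of dimension $\leq k$, whose fiber over a generic $v$ is finite. This proves the first assertion.

A semialgebraic function of $t$ has a limit in $[-\infty,+\infty]$. Suppose that the limit of $\partial\phi/\partial v_i$ is non-zero for all $v$ in a non-empty open set. After shrinking this set and possibly changing the sign of $\phi$, we can choose semialgebraically $R(v)>0$ such that $\phi$ is smooth near $(v,t)$ and $\partial\phi/\partial v_i>1/R(v)$ at $(v,t)$ for all $t>R(v)$. The function $R$ is bounded on some box. By the mean value theorem $\phi$ cannot tend to $0$ at two different points of that box which differ only in the $i$-th coordinate, a contradiction. For the second derivatives apply this argument to the first derivatives, extended by zero, over an open dense subset of $O$.
\end{proof}

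\end{document}
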